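\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\def\re{{\mathbb R}}
\def\la{\lambda}
\def\ga{\gamma}
\def\vd{\nabla^{v}}
\def\hd{\nabla^{h}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Killing tensors without conjugate points]{Quadratic first integrals of geodesic flows without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that on a closed Riemannian manifold without conjugate points, of any dimension, all Killing 2-tensors and all trace-free conformal Killing 2-tensors are parallel. This is deduced from a theorem on bounded Killing 2-tensors on complete manifolds. When the fundamental group is Gromov hyperbolic we also exclude non-trivial Killing tensors of every rank.
\end{abstract}

\maketitle

\section{Introduction}

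Killing tensors encode the first integrals of a geodesic flow that are polynomial in the velocity, and their conformal analogues arise in tensor tomography \cite{DS,HMS,PSU}. Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\geq 2$. A smooth field $K$ of symmetric endomorphisms of $TM$ is a {\it conformal Killing 2-tensor} if there is a 1-form $\theta$ such that
\begin{equation}
\langle(\nabla_vK)v,v\rangle=\theta(v)\,|v|^2\qquad\text{for all }v\in TM,
\label{ckt}
\end{equation}
and it is a {\it Killing 2-tensor} if $\theta=0$. Let $X$ be the geodesic vector field on the unit sphere bundle $SM$ and put $u(x,v)=\langle Kv,v\rangle$. Then (\ref{ckt}) is the cohomological equation
\begin{equation}
Xu=\theta,
\label{coho}
\end{equation}
so Killing 2-tensors are the same thing as quadratic first integrals.

Every parallel $K$ is a solution. By de Rham's theorem, a complete manifold carries a parallel $K$ that is not a multiple of the identity only if its universal cover $\widetilde M$ is a Riemannian product. On closed manifolds of nonpositive curvature, these are the only Killing 2-tensors and the only trace-free conformal Killing 2-tensors \cite{DS}. This paper decides whether that remains true when the curvature condition is weakened to the absence of conjugate points.

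\medskip

\noindent {\bf Theorem A.} {\it On a closed Riemannian manifold without conjugate points, every Killing 2-tensor and every trace-free conformal Killing 2-tensor is parallel.}

\medskip

Since (\ref{ckt}) is conformally invariant, Theorem A also restricts metrics that do have conjugate points. It applies as well to metrics with the same unparametrized geodesics, because such a pair produces a quadratic integral.

\medskip

\noindent {\bf Corollary.} {\it Let $(M,g)$ be closed and without conjugate points.
\begin{enumerate}
\item If $\widetilde M$ is not a Riemannian product, then no metric conformal to $g$ has a non-zero trace-free conformal Killing 2-tensor, or a quadratic first integral other than a constant multiple of its energy.
\item Every Riemannian metric on $M$ with the same unparametrized geodesics as $g$ has the same Levi-Civita connection as $g$.
\end{enumerate}}

\medskip

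The closest earlier work is that of N.S. Dairbekov and V.A. Sharafutdinov. In \cite[Theorem 1.6]{DS} they obtained the conclusion of Theorem A, for tensors of any rank, assuming nonpositive curvature. For closed manifolds without conjugate points they showed in \cite[Theorem 1.7]{DS} that a trace-free conformal Killing 2-tensor is the trace-free part of a Killing tensor, and hence vanishes {\it if the geodesic flow has a dense orbit}. The Killing tensors themselves were left undetermined. G.P. Paternain, M. Salo and G. Uhlmann \cite[Section 1]{PSU} later asked for more general conditions that exclude conformal Killing tensors. For tori, Theorem A follows from the flatness theorem of E. Hopf \cite{Ho} and of D. Burago and S. Ivanov \cite{BI}. Part (2) of the Corollary complements V.S. Matveev's theorem \cite{M} on the geodesic rigidity of closed manifolds that admit a negatively curved metric.

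Theorem A needs no hypothesis on the curvature, the fundamental group or the transitivity of the flow. It covers manifolds that carry no nonpositively curved metric at all, such as the 3-manifold constructed in \cite{O}.

Compactness is used only to pass from conformal Killing tensors to Killing tensors. For the latter we prove more.

\medskip

\noindent {\bf Theorem B.} {\it On a complete Riemannian manifold without conjugate points, every Killing 2-tensor of bounded norm is parallel.}

\medskip

No curvature bound is assumed here. The bound on $K$ cannot be omitted, as the square of a rotational Killing field on $\re^n$ shows.

A bounded Killing tensor produces a bounded Jacobi field along every geodesic. In nonpositive curvature such a field is parallel, and the theorem follows at once. Without conjugate points this convexity argument is not available: even the flat strip theorem fails \cite{Bu}. We use instead two weaker properties of bounded Jacobi fields: the non-trivial ones have no zeros, and their Wronskians vanish. The first makes the eigenvalues of $K$ constant. The second is applied to a new family of Jacobi fields, obtained by linearizing along the geodesics on which $u$ is maximal, and it shows that the orthogonal complement of the top eigenbundle is integrable. A priori the leaves are not totally geodesic and may have conjugate points. However, they have none along the geodesics tangent to the remaining eigenbundles, and this is enough for an induction on the number of eigenvalues.

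The argument is specific to rank two. We do not know whether Theorem A holds in rank three or more, and we do not answer the question in \cite{PSU} about conformal Killing tensors of those ranks on Anosov manifolds. For Killing tensors of higher rank we have the following partial result.

\medskip

\noindent {\bf Theorem C.} {\it Let $M$ be closed and without conjugate points, and suppose that $\pi_1(M)$ is Gromov hyperbolic. Then every $u\in C^\infty(SM)$ with $Xu=0$ is constant. In particular, every Killing tensor of any rank is a constant multiple of a symmetric power of $g$.}

\medskip

Under the additional visibility axiom this follows from P. Eberlein's theorem \cite{E1} that the flow has a dense orbit. We do not assume that axiom. Finally, mechanical systems with a potential are treated in Remark \ref{last}.

\section{Preliminaries}

Let $N\to SM$ be the bundle whose fibre at $(x,v)$ is $v^\perp\subset T_xM$. The vertical and horizontal gradients $\vd u$ and $\hd u$ of a function $u$ on $SM$ are sections of $N$, and $X$ acts on sections of $N$ by covariant differentiation along geodesics. We write $Rw=R(w,v)v$ for the Jacobi operator. The commutation relations \cite[Lemma 2.1]{PSU}
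\begin{equation}
[X,\vd]=-\hd,\qquad [X,\hd]=R\,\vd
\label{comm}
\end{equation}
are local, and they give
\begin{equation}
(X^2+R)\vd u=X\vd Xu-\hd Xu.
\label{jac}
\end{equation}
When $M$ is closed, every $u\in C^\infty(SM)$ satisfies the Pestov identity \cite[Proposition 2.2]{PSU}
\begin{equation}
\|\vd Xu\|^2=Q(\vd u)+(n-1)\|Xu\|^2,
\label{pestov}
\end{equation}
where $Q(Z):=\|XZ\|^2-(RZ,Z)$ and the norms and inner products are those of $L^2$ for the Liouville measure.

For a field $K$ of symmetric endomorphisms we set
\[A(a;b,c):=\langle(\nabla_aK)b,c\rangle.\]
This tensor is symmetric in $b$ and $c$. By polarization, $K$ is Killing if and only if
\begin{equation}
A(a;b,c)+A(b;c,a)+A(c;a,b)=0.
\label{cyc}
\end{equation}
In that case
\begin{equation}
A(w;v,v)=-2A(v;v,w).
\label{cyc2}
\end{equation}
The next two lemmas are standard.

\begin{Lemma} If $K$ is Killing and $\ga$ is a geodesic, then $K\dot\ga$ is a Jacobi field along $\ga$.
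\label{kj}
\end{Lemma}

\begin{proof} We may assume that $\ga$ has unit speed. For $u=\langle Kv,v\rangle$ we have $Kv=\frac12\vd u+uv$. Since $Xu=0$, the first term is a Jacobi field along $\ga$ by (\ref{jac}), and the second is a constant multiple of $\dot\ga$.
\end{proof}

If the characteristic polynomial of $K$ is constant on $M$, we say that $K$ has {\it constant eigenvalues}. We then denote them by $\la_1>\dots>\la_k$, and the corresponding smooth, mutually orthogonal eigenbundles by $E_1,\dots,E_k$. Let $a$ be a local section of $E_i$ and let $c\in E_l$. Differentiating $(K-\la_i)a=0$ in the direction $w$ and pairing with $c$ gives
\begin{equation}
A(w;a,c)=(\la_i-\la_l)\langle\nabla_wa,c\rangle.
\label{conn}
\end{equation}
In particular
\begin{equation}
A(w;a,c)=0\qquad\text{if $a$ and $c$ lie in the same eigenbundle.}
\label{same}
\end{equation}

\begin{Lemma} If $K$ is Killing and has constant eigenvalues, then a geodesic tangent to $E_i$ at one time is tangent to $E_i$ at all times.
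\label{stay}
\end{Lemma}

\begin{proof} Let $v=\dot\ga(0)\in E_i$. The Jacobi field $(K-\la_i)\dot\ga$ vanishes at $t=0$. Its derivative there is $(\nabla_vK)v$, which is zero by (\ref{cyc2}) and (\ref{same}). So the field vanishes identically.
\end{proof}

We call these geodesics the {\it eigengeodesics} of $K$.

\section{An identity for the index form}

Fix a unit speed geodesic $\ga:\re\to M$ and denote covariant differentiation along it by a prime. For continuous, piecewise smooth, compactly supported vector fields $V,W$ along $\ga$, the index form is
\[I(V,W)=\int_\re\{\langle V',W'\rangle-\langle RV,W\rangle\}\,dt.\]
The geodesic has no conjugate points if and only if $I$ is positive semidefinite. In that case $I$ satisfies the Cauchy--Schwarz inequality. We also write
\[\omega(V,W):=\langle V,W'\rangle-\langle V',W\rangle,\]
which is constant when $V$ and $W$ are Jacobi fields.

\begin{Lemma} Let $J$ be a Jacobi field, $W$ a vector field along $\ga$ and $f$ a function of $t$. Then
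\begin{equation}
\langle(fJ)',W'\rangle-\langle R(fJ),W\rangle=\big(f\langle J',W\rangle\big)'+f'\,\omega(J,W).
\label{id}
\end{equation}
\end{Lemma}

\begin{proof} Expand the right hand side and use $J''=-RJ$.
\end{proof}

In particular, if $J_1,J_2$ are Jacobi fields and $f,h$ are continuous, piecewise smooth and compactly supported, then $W=fJ_1+hJ_2$ satisfies
\begin{equation}
I(W,W)=\int_\re|f'J_1+h'J_2|^2\,dt+2\,\omega(J_1,J_2)\int_\re f'h\,dt.
\label{id2}
\end{equation}

The following properties belong to the classical theory of stable Jacobi fields (cf. \cite{E2,Es}). We include a proof, since we need them along a single geodesic and without curvature bounds.

\begin{Lemma} Suppose that $\ga$ has no conjugate points.
\begin{enumerate}
\item A bounded Jacobi field along $\ga$ that has a zero vanishes identically.
\item If $J_1$ and $J_2$ are bounded Jacobi fields along $\ga$, then $\omega(J_1,J_2)=0$.
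\end{enumerate}
\label{bounded}
\end{Lemma}

\begin{proof} (1) Let $J$ be bounded with $J(0)=0$. For $\tau>1$, let $W_\tau$ be $(1-t/\tau)J$ on $[0,\tau]$ and zero elsewhere. This field is continuous. Choose a smooth field $V$ supported in $[-1,1]$ with $V(0)=J'(0)$. Integrating (\ref{id}) over $[0,\tau]$ we find
\begin{align*}
I(W_\tau,W_\tau)&=\frac1{\tau^2}\int_0^\tau|J|^2\,dt,\\
I(W_\tau,V)&=-|J'(0)|^2-\frac1\tau\int_0^1\omega(J,V)\,dt.
\end{align*}
The first quantity tends to zero as $\tau\to\infty$. By the Cauchy--Schwarz inequality so does the second, and therefore $J'(0)=0$.

(2) Choose $f,h\in C_c^\infty(\re)$ with $\int f'h\,dt=1$. Apply (\ref{id2}) to the functions $f(t/\tau)$ and $\pm h(t/\tau)$. This gives
\[0\leq O(1/\tau)\pm2\,\omega(J_1,J_2),\]
and we let $\tau\to\infty$.
\end{proof}

\section{Using the absence of conjugate points}

We begin with the eigenvalues.

\begin{Lemma} Let $M$ be complete and without conjugate points. Then every bounded Killing 2-tensor $K$ has constant eigenvalues.
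\label{const}
\end{Lemma}

\begin{proof} Let $v\in T_xM$ be a unit vector with $Kv=\la v$, and let $\ga$ be the geodesic with $\dot\ga(0)=v$. By Lemma \ref{kj}, $(K-\la)\dot\ga$ is a Jacobi field. It is bounded and vanishes at $t=0$, so it is identically zero by Lemma \ref{bounded}(1). Its derivative at $t=0$ is $(\nabla_vK)v$. Hence (\ref{cyc2}) gives $A(w;v,v)=0$ for every $w\in T_xM$.

Now take an orthonormal basis $e_1,\dots,e_n$ of $T_xM$ with $Ke_j=\mu_je_j$. For every $m\geq1$,
\[w(\tr K^m)=m\,\tr(K^{m-1}\nabla_wK)=m\sum_{j}\mu_j^{m-1}A(w;e_j,e_j)=0.\]
Thus all the functions $\tr K^m$ are constant, and so is the characteristic polynomial.
\end{proof}

For the rest of this section $M$ is complete and $K$ is a Killing 2-tensor with constant eigenvalues $\la_1>\dots>\la_k$, where $k\geq2$. We no longer assume that $M$ has no conjugate points. Put $L:=K-\la_1$. This endomorphism vanishes on $E_1$ and is negative definite on $E_1^\perp$.

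The Jacobi field $L\dot\ga$ is zero along geodesics tangent to $E_1$, so we look at its first variation.

\begin{Lemma} Let $v\in E_1(x)$ be a unit vector, let $\ga$ be the geodesic with $\dot\ga(0)=v$, and let $b\in E_1^\perp(x)$. There is a bounded Jacobi field $J_b$ along $\ga$ such that
\[J_b(0)=Lb,\qquad\langle J_b'(0),w\rangle=-A(w;v,b)\quad\text{for all }w\in T_xM.\]
\label{linear}
\end{Lemma}

\begin{proof} Consider the geodesics $\ga_s(t)=\exp_x(t(v+sb))$ and write
\[\dot\ga_s=p_s+q_s,\qquad p_s\in E_1,\quad q_s\in E_1^\perp.\]
By Lemma \ref{stay}, $q_0\equiv0$. Hence $\xi:=\frac{D}{\partial s}\big|_{s=0}q_s$ is a section of $E_1^\perp$ along $\ga$. Since $q_s(0)=sb$, we have $\xi(0)=b$.

By Lemma \ref{kj}, $Y_s:=L\dot\ga_s=Lq_s$ is a Jacobi field along $\ga_s$, and $Y_0\equiv0$. We define
\[J_b:=\frac{D}{\partial s}\Big|_{s=0}Y_s=L\xi.\]
Differentiate the Jacobi equation for $Y_s$ at $s=0$. Every term that comes from commuting $\frac D{\partial s}$ with $\frac D{\partial t}$, or from differentiating the Jacobi operator, contains $Y_0$ or $Y_0'$ as a factor and so vanishes. Therefore $J_b$ is a Jacobi field, with $J_b(0)=Lb$.

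Next, (\ref{cyc2}) gives
\[\langle Y_s'(0),w\rangle=A(v+sb;v+sb,w)=-\tfrac12A(w;v+sb,v+sb).\]
The derivative of this equality at $s=0$ is the stated formula for $J_b'(0)$.

Finally, $\langle Lq_s,q_s\rangle=\langle L\dot\ga_s,\dot\ga_s\rangle$ is independent of $t$, because $K$ is Killing. It therefore equals $s^2\langle Lb,b\rangle$. Dividing by $s^2$ and letting $s\to0$ with $t$ fixed, we obtain
\[(\la_1-\la_2)|\xi(t)|^2\leq-\langle L\xi(t),\xi(t)\rangle=-\langle Lb,b\rangle.\]
So $\xi$ is bounded, and hence so is $J_b$.
\end{proof}

We can now prove the statement on which the induction rests.

\begin{Theorem} Suppose that the geodesics tangent to $E_1$ have no conjugate points. Then for $a\in E_1$, $b\in E_j$ and $c\in E_l$ with $j,l\geq2$,
\begin{equation}
(\la_1-\la_j)\,A(b;a,c)=(\la_1-\la_l)\,A(c;a,b).
\label{top}
\end{equation}
Consequently the distribution $E_1^\perp$ is integrable.
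\label{key}
\end{Theorem}

\begin{proof} We may assume $|a|=1$. Apply Lemma \ref{linear} with $v=a$. By Lemma \ref{bounded}(2),
\[0=\omega(J_b,J_c)=-A(Lb;a,c)+A(Lc;a,b),\]
which is (\ref{top}). Now let $a,b,c$ be local sections of $E_1,E_j,E_l$. By (\ref{conn}) and (\ref{top}),
\[\langle[b,c],a\rangle=\langle\nabla_ca,b\rangle-\langle\nabla_ba,c\rangle
=\frac{A(c;a,b)}{\la_1-\la_j}-\frac{A(b;a,c)}{\la_1-\la_l}=0.\]
Thus $E_1^\perp$ is involutive.
\end{proof}

\section{Proof of Theorem B}

In view of Lemma \ref{const}, Theorem B is a special case of the following result. Its hypothesis has the advantage of passing to the leaves of $E_1^\perp$.

\begin{Theorem} Let $K$ be a Killing 2-tensor with constant eigenvalues on a complete Riemannian manifold $M$. If no eigengeodesic of $K$ has conjugate points, then $K$ is parallel.
\end{Theorem}

\begin{proof} We show that $A=0$ by induction on the number $k$ of distinct eigenvalues. The case $k=1$, which includes that of one-dimensional manifolds, is trivial. Let $k\geq2$.

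By Theorem \ref{key}, $E_1^\perp$ is tangent to a foliation. Let $\Sigma$ be a leaf, with the induced metric. It is complete because $M$ is. The tensor $K$ preserves $T\Sigma$, and its restriction $K_\Sigma$ has the constant eigenvalues $\la_2,\dots,\la_k$. For vector fields $a,b,c$ tangent to $\Sigma$,
\[A(a;b,c)=a\langle Kb,c\rangle-\langle\nabla_ab,Kc\rangle-\langle Kb,\nabla_ac\rangle.\]
Since $Kb$ and $Kc$ are tangent to $\Sigma$, we may replace $\nabla$ here by the Levi-Civita connection $\nabla^\Sigma$ of $\Sigma$. So the restriction of $A$ to $T\Sigma$ is the covariant derivative of $K_\Sigma$, and by (\ref{cyc}) the tensor $K_\Sigma$ is Killing on $\Sigma$.

\smallskip

{\bf Claim.} No eigengeodesic of $K_\Sigma$ has conjugate points in $\Sigma$.

\smallskip

Let $v\in E_j$ be a unit vector at a point of $\Sigma$, with $j\geq2$, and let $\ga$ be the geodesic of $M$ with $\dot\ga(0)=v$. By Lemma \ref{stay} it remains tangent to $E_j$. Hence it lies in $\Sigma$, and it is the geodesic of $\Sigma$ with initial velocity $v$. In particular the second fundamental form $B$ of $\Sigma$ satisfies $B(\dot\ga,\dot\ga)=0$. For a field $W$ along $\ga$ tangent to $\Sigma$, the Gauss formula and the Gauss equation give
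\begin{align*}
|\nabla^\Sigma_{\dot\ga}W|^2&=|W'|^2-|B(\dot\ga,W)|^2,\\
\langle R^\Sigma(W,\dot\ga)\dot\ga,W\rangle&=\langle R(W,\dot\ga)\dot\ga,W\rangle-|B(\dot\ga,W)|^2.
\end{align*}
Subtracting, we see that the index form of $\ga$ in $\Sigma$ is a restriction of its index form in $M$. It is therefore positive semidefinite, and the Claim follows.

By the induction hypothesis $K_\Sigma$ is parallel on every leaf. In other words, $A(a;b,c)=0$ whenever $a,b,c\in E_1^\perp$. The same argument applied to $-K$ shows that $A(a;b,c)=0$ whenever $a,b,c\in E_k^\perp$.

It remains to consider triples of eigenvectors containing both a vector $a\in E_1$ and a vector $c\in E_k$. Let $b\in E_j$ be the third vector, where $1\leq j\leq k$, and put
\[\alpha=A(a;b,c),\qquad\beta=A(b;c,a),\qquad\delta=A(c;a,b).\]
These are the values of $A$ on all orderings of the triple. We have
\begin{align}
(\la_1-\la_k)\,\delta&=(\la_1-\la_j)\,\beta,\label{r1}\\
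(\la_1-\la_k)\,\alpha&=(\la_j-\la_k)\,\beta.\label{r2}
\end{align}
Indeed, (\ref{r1}) is (\ref{top}) if $j\geq2$, and follows from (\ref{same}) if $j=1$. Likewise (\ref{r2}) is (\ref{top}) for $-K$ if $j\leq k-1$, and follows from (\ref{same}) if $j=k$.

Adding (\ref{r1}) and (\ref{r2}) gives $\alpha+\delta=\beta$, whereas (\ref{cyc}) says that $\alpha+\delta=-\beta$. Hence $\beta=0$, and then $\alpha=\delta=0$ by (\ref{r1}) and (\ref{r2}). So $A=0$.
\end{proof}

\section{Proof of Theorem A and the Corollary}

From now on $M$ is closed and has no conjugate points. The next lemma gives the reduction to Killing tensors, which is due to Dairbekov and Sharafutdinov \cite[Theorem 1.7]{DS}. We include a short proof.

\begin{Lemma} Let $\theta$ be a smooth 1-form. If (\ref{coho}) has a solution $u\in C^\infty(SM)$, then $\theta$ is exact.
\label{exact}
\end{Lemma}

\begin{proof} We first check that $Q\geq0$. Let $Z$ be a smooth section of $N$, let $f\in C_c^\infty(\re)$ and let $\phi_t$ be the geodesic flow. For each $z\in SM$, the index form is nonnegative on the field $f(t)Z(\phi_tz)$. Integrate over $z$. Since the Liouville measure is invariant and $\int ff'\,dt=0$, we get
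\[Q(Z)\int_\re f^2\,dt+\|Z\|^2\int_\re(f')^2\,dt\geq0.\]
The ratio $\int(f')^2/\int f^2$ can be made arbitrarily small, so $Q(Z)\geq0$.

The averages of $\theta_x(v)^2$ and of $|\vd\theta|^2=|\theta_x|^2-\theta_x(v)^2$ over $S_xM$ are $\frac1n|\theta_x|^2$ and $\frac{n-1}{n}|\theta_x|^2$. Thus $\|\vd\theta\|^2=(n-1)\|\theta\|^2$, and (\ref{pestov}) gives $Q(\vd u)=0$. So $\vd u$ minimizes $Q$, which implies $(X^2+R)\vd u=0$. By (\ref{jac}), for every $w\perp v$,
\[0=\langle X\vd\theta-\hd\theta,w\rangle=(\nabla_v\theta)(w)-(\nabla_w\theta)(v)=d\theta(v,w).\]
Hence $\theta$ is closed. By (\ref{coho}) its integral over each closed geodesic vanishes. Every non-trivial free homotopy class contains a closed geodesic, so $\theta$ is exact.
\end{proof}

A Killing 2-tensor on $M$ is bounded, and so it is parallel by Theorem B. Now let $K$ be a trace-free solution of (\ref{ckt}). By Lemma \ref{exact}, $\theta=dh$ for some $h\in C^\infty(M)$. Then $K-h\,\mathrm{Id}$ is Killing, hence parallel, and its trace-free part $K$ is parallel too. This proves Theorem A.

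We turn to the Corollary. For (1), note that the eigenbundles of a non-zero trace-free parallel $K$ would split $\widetilde M$ by de Rham's theorem. So Theorem A shows that $g$ has no non-zero trace-free conformal Killing 2-tensor. If $K$ is a trace-free conformal Killing 2-tensor for $e^{2\varphi}g$, then $e^{-2\varphi}K$ is one for $g$ \cite[Section 3]{HMS}, and so $K=0$. The trace-free part of a Killing tensor is conformal Killing. Hence a Killing 2-tensor of $e^{2\varphi}g$ has the form $h\,\mathrm{Id}$, and the Killing equation then says $dh=0$.

For (2), write the second metric as $\langle G\,\cdot\,,\cdot\,\rangle$. By a classical theorem of Painlev\'e (see \cite{MT}), the equality of unparametrized geodesics implies that
\[K=(\det G)^{-2/(n+1)}\,G\]
is a Killing 2-tensor of $g$. By Theorem A it is parallel. Thus $\det K=(\det G)^{(1-n)/(n+1)}$ is constant. It follows that $G$ is parallel, so the two metrics have the same Levi-Civita connection.

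\section{Proof of Theorem C}

Let $Xu=0$ and lift $u$ to $S\widetilde M$. As there are no conjugate points, $\exp_p$ is a diffeomorphism for each $p\in\widetilde M$. For $p\neq q$, let $\Phi(p,q)$ be the value of $u$ on the unit speed geodesic from $p$ to $q$. This is a smooth function.

\begin{Lemma} There is a constant $C$ such that the gradient of $\Phi$ in either variable has norm at most $C\,d(p,q)^{-1/2}$ whenever $d(p,q)\geq1$.
\label{slow}
\end{Lemma}

\begin{proof} Since $u(x,-v)$ is also a first integral, it suffices to treat the second variable. Let $\ga$ be the unit speed geodesic with $\ga(0)=p$ and $\ga(\tau)=q$, where $\tau\geq1$. The derivative of $\Phi(p,\cdot)$ in the direction $\dot\ga(\tau)$ is zero.

Let $e$ be a parallel unit normal field along $\ga$, and let $Y$ be the Jacobi field with $Y(0)=0$ and $Y(\tau)=e(\tau)$. By (\ref{comm}) and (\ref{jac}), the restriction $J$ of $\vd u$ to $\ga$ is a Jacobi field with $J'=-\hd u$. So the derivative of $\Phi(p,\cdot)$ in the direction $e(\tau)$ is
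\[\langle\hd u,Y(\tau)\rangle+\langle\vd u,Y'(\tau)\rangle=\omega(J,Y).\]

Put $V(t)=\max\{1-|t-\tau|,0\}\,e(t)$. Let $W$ be equal to $Y$ on $[0,\tau]$ and to $V$ elsewhere. Since $Y$ is a Jacobi field, $I(W,V-W)=0$. Hence $I(W,W)\leq I(V,V)\leq C_1$, where $C_1$ depends only on the curvature of $M$.

Let $f$ be the continuous function that vanishes outside $[0,2\tau+1]$, equals $1$ on $[\tau,\tau+1]$ and is linear on the two remaining intervals. Integrating (\ref{id}) we find
\[I(fJ,W)=\omega(J,Y),\qquad I(fJ,fJ)\leq\frac2\tau\,\max_{SM}|\vd u|^2.\]
The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

Since $\pi_1(M)$ is Gromov hyperbolic, there is $\rho>0$ such that each side of a geodesic triangle in $\widetilde M$ lies within distance $\rho$ of the union of the other two. Fix a unit speed geodesic $\sigma$ of $\widetilde M$, and let $\ga$ be any other.

For large $\tau$, consider the triangle with vertices $p=\ga(-\tau)$, $\sigma(-\tau)$ and $\sigma(\tau)$. For one of the points $r=\sigma(\pm\tau)$, the segment from $p$ to $r$ contains a point $q$ with $d(q,\sigma(0))\leq\rho$. The points $q$, $\ga(0)$ and $\sigma(0)$ stay in a bounded set as $\tau\to\infty$, so Lemma \ref{slow} gives
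\begin{align*}
u(\dot\ga(0))=\Phi(p,\ga(0))&=\Phi(p,q)+O(\tau^{-1/2})\\
&=\Phi(q,r)+O(\tau^{-1/2})=\Phi(\sigma(0),r)+O(\tau^{-1/2}).
\end{align*}
Now $\Phi(\sigma(0),r)=u(\pm\dot\sigma(0))$. Letting $\tau\to\infty$, we see that $u$ takes at most two values. Since $SM$ is connected, $u$ is constant, and Theorem C is proved.

\begin{Remark}{\rm Part (1) of the Corollary applies to mechanical systems on a single energy level. Let $(M,g)$ be as in that statement, let $U\in C^\infty(M)$, and consider
\[\frac{D\dot\ga}{dt}=-\nabla U\]
on the level $\frac12|v|^2+U(x)=c$, where $c>\max U$. Suppose that $\langle Kv,v\rangle+h(x)$ is constant along the trajectories in this level. On the level it agrees with the quadratic form
\[\langle Kv,v\rangle+\frac{h}{2(c-U)}\,|v|^2.\]
By the Maupertuis principle the trajectories are reparametrized geodesics of the Jacobi metric $2(c-U)g$, with unit velocity $v/(2(c-U))$. We thus obtain a quadratic first integral of a metric conformal to $g$. It must be a constant multiple of the energy of that metric, so the original integral is constant on the level. This holds for every potential $U$, even though the system itself may have conjugate points.}
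\label{last}
\end{Remark}

\end{document}
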